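\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fnorm}{\mathfrak{N}}
\newcommand{\He}{\operatorname{He}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zeroes of unitary Hermite polynomials]{A short proof of the limit theorems for unitary Hermite polynomials and the Curie--Weiss ferromagnet}
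\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unitary Hermite polynomials; Lee--Yang zeroes; Curie--Weiss model; free unitary normal distribution; $S$-transform; backward heat flow}
\subjclass[2020]{Primary: 30C15, 82B20; Secondary: 46L54, 60B10}

\begin{abstract}
The semicircle law for the zeroes of Hermite polynomials can be read off from their differential equation. We give an equally direct argument for the unitary Hermite polynomials, which encode the partition function of the Curie--Weiss model. The ratio of two consecutive coefficients yields an exact equation for the moment generating series of the zeroes. This equation expresses each moment through the previous ones, and as the degree grows it turns into the equation defining the free unitary normal distribution. We obtain an elementary, self-contained proof of Kabluchko's theorems on the limiting distribution of the zeroes and on the logarithmic asymptotics of the polynomials. The same argument applies to the backward heat flow started from any real-rooted trigonometric polynomial.
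\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hermite polynomials and their unitary analogues}
The Hermite polynomial $\He_n(z)=\exp\{-\frac12\partial_z^2\}z^n$ solves the equation $\He_n''-z\He_n'+n\He_n=0$. For the Cauchy transform $G_n$ of the empirical distribution of its zeroes, scaled by $1/\sqrt n$, this means that
\[
G_n^2-zG_n+1=-\tfrac1n G_n'.
\]
Without the right-hand side, this is the equation of the semicircle law. A classical proof of the semicircle law for the zeroes of $\He_n$ rests on this observation.

We look for a proof of this kind for the \emph{unitary Hermite polynomials}
\begin{equation}\label{eq:H}
H_n(z;\sigma^2)=\sum_{j=0}^n(-1)^{n-j}\binom nj \eee^{-\sigma^2j(n-j)/2}z^j,\qquad n\in\N,\ \sigma^2>0.
\end{equation}
Up to a constant factor, $\eee^{-\ii n\theta/2}H_n(\eee^{\ii\theta};\sigma^2)$ is the image of $(\sin\frac\theta2)^n$ under the backward heat operator $\exp\{-\frac12\sigma^2\partial_\theta^2\}$.

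\subsection{Connection to free probability and to the Curie--Weiss model}
Mirabelli~\cite{Mir} found the polynomials~\eqref{eq:H} as limits in a central limit theorem of finite free probability. He also related them to the Curie--Weiss partition function: grouping the configurations by the number of negative spins gives
\begin{equation}\label{eq:Z}
Z_n(\beta,h):=\sum_{s\in\{\pm1\}^n}\eee^{\frac{\beta}{2n}(\sum_k s_k)^2+h\sum_k s_k}
=(-1)^n\eee^{n(\frac\beta2+h)}H_n\Big(-\eee^{-2h};\frac{4\beta}{n}\Big).
\end{equation}
Kabluchko~\cite{K22} proved that the zeroes of $H_n(z;\sigma^2/n)$ follow the free unitary normal distribution $\fnorm_{\sigma^2}$ as $n\to\infty$, and he computed the exponential growth rate of these polynomials off the unit circle. His proof applies the saddle-point method to an integral representation. Li, Hu and Wang~\cite{LHW} have extended that analysis to the circle itself.

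Two further proofs of the limit theorem for the zeroes are known to us. Arizmendi, Fujie and Ueda~\cite{AFU} use finite free cumulants and a new identity for sums over set partitions. The proof in~\cite{K25}, which is the closest to ours, establishes the convergence of moments by treating $\sigma^2$ as a time variable and using an evolution equation of Burgers type. In the physics literature, Burgers' equation for the logarithmic derivative of these polynomials was derived by Neuberger~\cite{Neu}.

\subsection{Summary of results}
The limit theorems below are Kabluchko's; our contribution is their proof.
\begin{itemize}
\item[(a)] We show that the moments of the zeroes of $H_n(z;\sigma^2/n)$ satisfy an exact equation, \eqref{eq:finite}, whose termwise limit is the definition of $\fnorm_{\sigma^2}$. Convergence of the zeroes (Theorem~\ref{theo:zeroes}) follows by induction on the order of the moment. The parameter $\sigma^2$ stays fixed, so no evolution equation has to be solved. No integral representation or cumulants are needed.
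\item[(b)] We deduce the asymptotics of the polynomials (Theorem~\ref{theo:asympt}) by summing a power series. We also prove the two facts needed to state the theorems, namely the Lee--Yang property and the unique solvability of $\zeta-t\tan\zeta=\theta$.
\item[(c)] As a complement, we apply the argument to the backward heat flow with general initial data (Theorem~\ref{theo:flow}). This part is not used in (a) or (b).
\end{itemize}

Our starting point is the ratio of consecutive coefficients in~\eqref{eq:H}. Arizmendi, Fujie, Perales and Ueda~\cite{AFPU} noticed that this ratio converges to the $S$-transform of $\fnorm_{\sigma^2}$, in a discussion of the difficulties of extending their finite $S$-transform to zeroes on the circle. We rewrite the ratio as a differential equation with a dilated argument, \eqref{eq:dilation}. This is the polynomial counterpart of the equation $F'(x)=F(yx)$ for the deformed exponential function, which Sokal~\cite{Sok} discusses together with the polynomials~\eqref{eq:H}. We claim no novelty for the polynomial identities~\eqref{eq:pascal} and~\eqref{eq:dilation} themselves.

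\subsection*{Notation}
We write $\bD$, $\bT$ and $\bH$ for the open unit disk, the unit circle and the open upper half-plane. For a polynomial $p$ of degree $n$, let $\mu[p]=\frac1n\sum_{p(u)=0}\delta_u$. Sums and products over zeroes take multiplicities into account.

\section{Main results}

\subsection{Empirical distribution of zeroes}
It is convenient to work with the polynomials
\[
P_n(z)=\sum_{j=0}^n\binom nj q^{j(n-j)}(-z)^j,\qquad 0<q<1.
\]
For $q=\eee^{-\sigma^2/2}$ we have $P_n(z)=(-1)^nH_n(z;\sigma^2)=z^nH_n(1/z;\sigma^2)$. The following lemma is a case of the Lee--Yang theorem~\cite{LY}. The usual induction on the number of spins is very short here.

\begin{lemma}\label{lem:LY}
The polynomials $P_n$ and $H_n(\,\cdot\,;\sigma^2)$ vanish only on $\bT$.
\end{lemma}
\begin{proof}
This is true for $P_1(z)=1-z$. Let $n\ge2$ and suppose that $P_{n-1}(z)=\prod_{k=1}^{n-1}(1-u_kz)$ with $u_k\in\bT$. By Pascal's rule,
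\begin{equation}\label{eq:pascal}
P_n(z)=P_{n-1}(qz)-q^{n-1}zP_{n-1}(z/q)=\prod_{k=1}^{n-1}(1-qu_kz)-z\prod_{k=1}^{n-1}(q-u_kz).
\end{equation}
Since $|1-qw|^2-|q-w|^2=(1-q^2)(1-|w|^2)$, the first term on the right has strictly larger modulus than the second when $z\in\bD$. So all zeroes of $P_n$ have modulus at least $1$. Their product is $1$, hence they lie on $\bT$.
\end{proof}

For a probability measure $\mu$ on $\bT$ and $z\in\bD$, put
\begin{equation}\label{eq:psi}
\psi_\mu(z)=\sum_{k\ge1}z^k\int_\bT u^k\,\mu(\dd u)=-\frac12+\frac12\int_\bT\frac{1+uz}{1-uz}\,\mu(\dd u).
\end{equation}
The second expression shows that $\Re\psi_\mu>-\frac12$. If $\psi_\mu'(0)\ne0$, the $S$-transform of $\mu$ is the function $S_\mu(w)=\frac{1+w}{w}\psi_\mu^{-1}(w)$, defined near $w=0$. The \emph{free unitary normal distribution} $\fnorm_{\sigma^2}$ is the probability measure on $\bT$ with $S$-transform $\eee^{\sigma^2(w+1/2)}$; see~\cite[Lemma~6.3]{BV} and~\cite{Bia}. Substituting $w=\psi(z)$, we can restate the definition as follows: $\psi:=\psi_{\fnorm_{\sigma^2}}$ satisfies
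\begin{equation}\label{eq:limit}
\psi(z)=\eee^{-\sigma^2/2}\,z\,(1+\psi(z))\,\eee^{-\sigma^2\psi(z)}
\end{equation}
near $0$, and therefore on all of $\bD$.

\begin{theorem}[{\cite[Theorem~2.2]{K22}}]\label{theo:zeroes}
For every $\sigma^2>0$, the measures $\mu[H_n(\,\cdot\,;\sigma^2/n)]$ converge weakly on $\bT$ to $\fnorm_{\sigma^2}$ as $n\to\infty$.
\end{theorem}

\subsection{Asymptotics of unitary Hermite polynomials}
For $t>0$ and $\theta\in\bH$, let $\zeta_t(\theta)$ denote the unique solution $\zeta\in\bH$ of
\begin{equation}\label{eq:zeta}
\zeta-t\tan\zeta=\theta.
\end{equation}
This function was studied in~\cite{K21}. Everything we need about it, including existence and uniqueness, is proved in Lemma~\ref{lem:zeta}.

\begin{theorem}[{\cite[Theorem~2.4]{K22}}]\label{theo:asympt}
Let $\sigma^2>0$ and write $\zeta=\zeta_{\sigma^2/4}(\theta/2)$. For every $\delta>0$, uniformly on $\{\Im\theta\ge\delta\}$,
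\begin{align}
\lim_{n\to\infty}\frac1n\log\frac{H_n(-\eee^{\ii\theta};\sigma^2/n)}{(-1)^n}
&=\log(1+\eee^{2\ii\zeta})-\frac{\sigma^2}{2(1+\eee^{-2\ii\zeta})^2},\label{eq:log}\\
\lim_{n\to\infty}\frac1n\,\frac{H_n'(-\eee^{\ii\theta};\sigma^2/n)}{H_n(-\eee^{\ii\theta};\sigma^2/n)}
&=\frac{-\eee^{-\ii\theta}}{1+\eee^{-2\ii\zeta}}
=-\eee^{-\ii\theta}\Big(\frac\ii2\tan\zeta+\frac12\Big).\label{eq:logder}
\end{align}
Both logarithms are the branches that are analytic in $\theta\in\bH$ and tend to $0$ as $\Im\theta\to+\infty$.
\end{theorem}

\subsection{Application to the Curie--Weiss model}
By~\eqref{eq:Z}, Theorem~\ref{theo:zeroes} with $\sigma^2=4\beta$ describes the Lee--Yang zeroes in the variable $-\eee^{-2h}$. Taking $\theta=2\ii h$ in~\eqref{eq:log} gives the free energy in a complex field.

\begin{corollary}[\cite{K22}]
For $\beta>0$ and $\Re h>0$, with the branch of $\log Z_n$ that is real for $h>0$,
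\[
\lim_{n\to\infty}\frac1n\log Z_n(\beta,\pm h)=\frac\beta2+h+\log\big(1+\eee^{2\ii\zeta_\beta(\ii h)}\big)-\frac{2\beta}{(1+\eee^{-2\ii\zeta_\beta(\ii h)})^2}.
\]
\end{corollary}

\subsection{The backward heat flow with general initial data}
Let $A_n$ be the operator that multiplies the coefficient of $z^j$ by $\eee^{-\sigma^2j(n-j)/(2n)}$. If a polynomial $p$ of degree $n$ is identified with the trigonometric polynomial $\eee^{-\ii n\theta/2}p(\eee^{\ii\theta})$, then $A_n$ is a constant multiple of $\exp\{-\frac{\sigma^2}{2n}\partial_\theta^2\}$. We write $\boxtimes$ for free multiplicative convolution on $\bT$.

\begin{theorem}[\cite{K22,K25}]\label{theo:flow}
Let $\sigma^2>0$. Let $p_n$ be monic polynomials of degree $n$ with all zeroes on $\bT$, and suppose that $\mu[p_n]\to\nu$ weakly. Then $\mu[A_np_n]\to\nu\boxtimes\fnorm_{\sigma^2}$ weakly.
\end{theorem}

In~\cite{K22,K25} this is deduced from Theorem~\ref{theo:zeroes} and the convergence of finite free convolution to $\boxtimes$, proved in~\cite{AGP}. The proof in Section~\ref{sec:flow} uses neither result.

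\section{Proofs of Theorems~\ref{theo:zeroes} and~\ref{theo:asympt}}\label{sec:proofs}

From now on, $\sigma^2>0$ is fixed and $q=\eee^{-\sigma^2/(2n)}$. Let $m_{k;n}$ and $m_k$ be the $k$-th moments of $\mu[H_n(\,\cdot\,;\sigma^2/n)]$ and of $\fnorm_{\sigma^2}$, so that $\psi(z)=\sum_{k\ge1}m_kz^k$. We have $P_n(z)=z^nH_n(1/z;\sigma^2/n)=\prod_u(1-uz)$, where $u$ runs over the zeroes of $H_n(\,\cdot\,;\sigma^2/n)$. Hence, for $z\in\bD$,
\begin{equation}\label{eq:series}
\frac1n\log P_n(z)=-\sum_{k\ge1}\frac{m_{k;n}}{k}z^k,
\qquad
\psi_n(z):=-\frac{zP_n'(z)}{nP_n(z)}=\sum_{k\ge1}m_{k;n}z^k.
\end{equation}
Both theorems follow from the next statement.

\begin{proposition}\label{prop:moments}
For every $k\in\N$ we have $\lim_{n\to\infty}m_{k;n}=m_k$.
\end{proposition}

\subsection{Proof of the theorems assuming Proposition~\ref{prop:moments}}

\begin{proof}[Proof of Theorem~\ref{theo:zeroes}]
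By Lemma~\ref{lem:LY}, all measures involved live on $\bT$. So the moments of negative order converge as well, being the complex conjugates of those of positive order. It remains to recall that trigonometric polynomials are dense in $C(\bT)$.
\end{proof}

For Theorem~\ref{theo:asympt} we first express $\zeta$ through $\psi$.

\begin{lemma}\label{lem:zeta}
For all $t>0$ and $\theta\in\bH$, equation~\eqref{eq:zeta} has exactly one solution in $\bH$. With $\zeta=\zeta_{\sigma^2/4}(\theta/2)$ and $\psi=\psi(-\eee^{\ii\theta})$, we have
\begin{equation}\label{eq:dictionary}
1+\eee^{2\ii\zeta}=\frac1{1+\psi},\qquad
\frac1{1+\eee^{-2\ii\zeta}}=\frac\ii2\tan\zeta+\frac12=-\psi.
\end{equation}
\end{lemma}
\begin{proof}
The function $\tan\zeta=\ii\,(1-\eee^{2\ii\zeta})/(1+\eee^{2\ii\zeta})$ maps $\bH$ into $\bH$. Thus $\zeta\mapsto\theta+t\tan\zeta$ is a holomorphic self-map of $\bH$ other than the identity. By the Schwarz lemma it has at most one fixed point.

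For existence, put $\zeta:=\frac\theta2+\frac{\ii\sigma^2}{4}(1+2\psi)$, which lies in $\bH$ because $\Re\psi>-\frac12$. By~\eqref{eq:limit} with $z=-\eee^{\ii\theta}$,
\[
\eee^{2\ii\zeta}=-z\,\eee^{-\sigma^2(\psi+1/2)}=-\frac{\psi}{1+\psi}.
\]
This gives $\tan\zeta=\ii(1+2\psi)$ and~\eqref{eq:dictionary}, and hence $\zeta-\frac{\sigma^2}4\tan\zeta=\frac\theta2$. As $\sigma^2>0$ and $\theta\in\bH$ are arbitrary, this covers every instance of~\eqref{eq:zeta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:asympt}]
Put $z=-\eee^{\ii\theta}$ and $r=\eee^{-\delta}$. All moments have modulus at most $1$, so $\sum_k|m_{k;n}-m_k|r^{k-1}\to0$ by dominated convergence. By~\eqref{eq:series}, uniformly on $\{|z|\le r\}$,
\[
\frac{P_n'(z)}{nP_n(z)}\longrightarrow-\frac{\psi(z)}{z},
\qquad
\frac1n\log P_n(z)\longrightarrow-\int_0^z\frac{\psi(y)}{y}\,\dd y.
\]
In view of~\eqref{eq:dictionary}, the first relation is~\eqref{eq:logder}. To evaluate the integral, take the logarithmic derivative of~\eqref{eq:limit} and multiply it by $\psi$. This yields
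\[
\frac{\psi}{z}=\frac{\psi'}{1+\psi}+\sigma^2\psi\psi'.
\]
Since $\psi(0)=0$, the second limit equals $-\log(1+\psi(z))-\frac{\sigma^2}{2}\psi(z)^2$, with the principal branch of the logarithm. By~\eqref{eq:dictionary}, this is the right-hand side of~\eqref{eq:log}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moments}}
The coefficients $c_j=(-1)^j\binom njq^{j(n-j)}$ of $P_n$ satisfy
\[
(j+1)c_{j+1}=-q^{n-1}(n-j)\,q^{-2j}c_j,\qquad 0\le j\le n,
\]
where $c_{n+1}=0$. Multiplying by $z^j$ and summing over $j$, we get
\begin{equation}\label{eq:dilation}
P_n'(z)=-q^{n-1}\big(nP_n(y)-yP_n'(y)\big),\qquad y:=q^{-2}z=\eee^{\sigma^2/n}z.
\end{equation}
For small $|z|$, multiply this by $-z/(nP_n(z))$ to obtain
\[
\psi_n(z)=q^{n-1}\,z\,(1+\psi_n(y))\,\frac{P_n(y)}{P_n(z)}.
\]
By~\eqref{eq:series}, this reads
\begin{equation}\label{eq:finite}
\sum_{k\ge1}m_{k;n}z^k
=q^{n-1}z\Big(1+\sum_{\ell\ge1}\eee^{\ell\sigma^2/n}m_{\ell;n}z^\ell\Big)
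\exp\Big\{-\sum_{\ell\ge1}\frac{\eee^{\ell\sigma^2/n}-1}{\ell/n}\,m_{\ell;n}z^\ell\Big\}.
\end{equation}
On the other hand, the definition~\eqref{eq:limit} of $\fnorm_{\sigma^2}$ reads
\begin{equation}\label{eq:infinite}
\sum_{k\ge1}m_kz^k
=\eee^{-\sigma^2/2}z\Big(1+\sum_{\ell\ge1}m_\ell z^\ell\Big)
\exp\Big\{-\sum_{\ell\ge1}\sigma^2m_\ell z^\ell\Big\}.
\end{equation}
Compare the coefficients of $z^k$. Because of the factor $z$ on the right, \eqref{eq:finite} expresses $m_{k;n}$ as a polynomial in
\[
q^{n-1}\qquad\text{and}\qquad
\eee^{\ell\sigma^2/n}m_{\ell;n},\quad\frac{\eee^{\ell\sigma^2/n}-1}{\ell/n}\,m_{\ell;n}\qquad(1\le\ell<k).
\]
This polynomial does not depend on $n$, and \eqref{eq:infinite} expresses $m_k$ as the same polynomial in
\[
\eee^{-\sigma^2/2}\qquad\text{and}\qquad m_\ell,\quad\sigma^2m_\ell\qquad(1\le\ell<k).
\]
If $m_{\ell;n}\to m_\ell$ for all $\ell<k$ (an empty condition when $k=1$), then the first list converges to the second, and so $m_{k;n}\to m_k$. The proposition follows by induction on $k$.\hfill$\Box$

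\begin{remark}
The existence of $\fnorm_{\sigma^2}$ need not be assumed. Define the numbers $m_k$ recursively by~\eqref{eq:infinite}. The induction shows that they are the moments of any subsequential weak limit of $\mu[H_n(\,\cdot\,;\sigma^2/n)]$, and such a limit exists because $\bT$ is compact.
\end{remark}

\begin{remark}
The induction gives $m_{k;n}=m_k+O(1/n)$ for every fixed $k$. It does not use the location of the zeroes, so it applies to every complex $\sigma^2$. Convergence of the moments in this generality was noted in~\cite{K25}.
\end{remark}

\section{Proof of Theorem~\ref{theo:flow}}\label{sec:flow}

We use two classical results. The first is Szeg\H{o}'s composition theorem~\cite[Satz~3]{Sze}: if $\sum_j\binom nj\alpha_jz^j$ and $\sum_j\binom nj\beta_jz^j$ have degree $n$ and all their zeroes on $\bT$, then so does $\sum_j\binom nj\alpha_j\beta_jz^j$. Applied to $p_n(z)$ and $P_n(-z)$, it shows that the zeroes of $A_np_n$ lie on $\bT$. Hence it suffices to prove convergence of moments.

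The second is Voiculescu's formula $S_{\nu\boxtimes\rho}=S_\nu S_\rho$ for measures on $\bT$ with non-zero means~\cite{Voi}. Let $a_k$ and $b_k$ be the moments of $\nu$ and $\nu\boxtimes\fnorm_{\sigma^2}$, and put $\phi=\psi_{\nu\boxtimes\fnorm_{\sigma^2}}$. If $a_1\neq0$, the formula gives $\phi^{-1}(w)=\psi_\nu^{-1}(w)\,\eee^{\sigma^2(w+1/2)}$. This is the known subordination relation $\phi(z)=\psi_\nu(z\eee^{-\sigma^2(\phi(z)+1/2)})$, cf.~\cite{Zho}, that is,
\begin{equation}\label{eq:flow_infinite}
\sum_{k\ge1}b_kz^k=\sum_{k\ge1}a_k\eee^{-k\sigma^2/2}z^k\exp\Big\{-\sum_{\ell\ge1}k\sigma^2b_\ell z^\ell\Big\}.
\end{equation}
By the definition of freeness, $b_k$ is a polynomial in $a_1,\dots,a_k$. Replacing $\nu$ by $(1-\varepsilon)\nu+\varepsilon\delta_1$ and letting $\varepsilon\downarrow0$, we see that~\eqref{eq:flow_infinite} also holds when $a_1=0$.

We now derive the counterpart of~\eqref{eq:flow_infinite} for finite $n$. Let $a_{k;n}$ and $b_{k;n}$ be the moments of $\mu[p_n]$ and $\mu[A_np_n]$. Put $f(z)=z^np_n(1/z)$ and $g=A_nf$. Since $j(n-j)$ is symmetric under $j\mapsto n-j$, we have $g(z)=z^n(A_np_n)(1/z)$. As in~\eqref{eq:series},
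\begin{equation}\label{eq:fg}
-\frac1nzf'(z)=\sum_{k\ge1}a_{k;n}z^kf(z),\qquad \frac1n\log g(z)=-\sum_{\ell\ge1}\frac{b_{\ell;n}}{\ell}z^\ell.
\end{equation}
Let $A_n$ act on formal power series by $z^j\mapsto q^{j(n-j)}z^j$ for all $j\geq0$. It commutes with $z\partial_z$, and the identity $(j+k)(n-j-k)=j(n-j)+k(n-k)-2jk$ gives
\[
A_n(z^kf)=q^{k(n-k)}z^kg(q^{-2k}z).
\]
Apply $A_n$ to the first equation in~\eqref{eq:fg}, divide by $g(z)$ and use the second equation. The result is the identity of formal power series
\begin{equation}\label{eq:flow_finite}
\sum_{k\ge1}b_{k;n}z^k=\sum_{k\ge1}a_{k;n}q^{k(n-k)}z^k\exp\Big\{-\sum_{\ell\ge1}\frac{\eee^{k\ell\sigma^2/n}-1}{\ell/n}\,b_{\ell;n}z^\ell\Big\}.
\end{equation}
As $n\to\infty$, we have $a_{k;n}q^{k(n-k)}\to a_k\eee^{-k\sigma^2/2}$, and the fraction in~\eqref{eq:flow_finite} tends to $k\sigma^2$. The coefficient of $z^j$ on the right involves only the finitely many terms with $k\le j$ and $\ell<j$. Comparing~\eqref{eq:flow_finite} with~\eqref{eq:flow_infinite}, we obtain $b_{j;n}\to b_j$ by induction on $j$.\hfill$\Box$

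\end{document}
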